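\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\ctw}{\mathbf{ctw}}
\newcommand{\fg}{\mathbf{fg}}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Coarse Grid Theorem for Minor-Free Graphs\\ and Their Region Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Georgakopoulos and Papasoglu conjectured a coarse form of the grid theorem: a graph with no large fat grid minor is quasi-isometric to a graph of small treewidth. Albrechtsen and Davies showed that this fails for general graphs. We prove it for every proper minor-closed class and, more generally, for the region intersection graphs over such a class (string graphs are an example). The bounds are linear. If such a graph has no $q$-fat $(k\times k)$-grid minor, then it has a tree decomposition whose bags are covered by $O(k)$ balls of radius $O(q)$. On the way we show that every region intersection graph over a $K_t$-minor-free graph $G$ is quasi-isometric to a minor of $G$, with constants depending only on $t$. This extends a theorem of Davies and of Chang, Conroy, Tan, and Zheng on string graphs. We also prove the balanced separator conjecture of Gartland and Lokshtanov for these graphs: if the $(k\times k)$-grid is not an induced minor, then the closed neighborhood of $O(k)$ vertices is a balanced separator.
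\end{abstract}

\section{Introduction}

By the grid theorem of Robertson and Seymour \cite{RS86}, large grid minors are the only obstruction to small treewidth. On graphs that exclude a fixed minor, the two quantities agree up to a constant factor \cite{DH08}. This linear relation is the basis of bidimensionality theory.

Coarse graph theory, proposed by Georgakopoulos and Papasoglu \cite{GP25}, asks which results of this kind survive when a graph is seen from far away. Vertices are replaced by balls, and minors by \emph{fat} minors, whose parts must be far apart. The counterpart of small treewidth is a tree decomposition with bags covered by few balls of small radius. Such a decomposition exists precisely when the graph is quasi-isometric to a graph of small treewidth \cite{Hick25,NSS25}. The coarse grid conjecture \cite{GP25} states that fat grids are the only obstruction.

Albrechtsen and Davies \cite{AD25} disproved the conjecture, which leaves the question of where it does hold. The coarse Menger conjecture is also false in general, but a weak form of it was recently proved for graphs of bounded genus by Bla\v{z}ej, Pilipczuk, and Protopapas \cite{BPP26}, and for all proper minor-closed classes by Liu \cite{Liu26}. To our knowledge, the grid conjecture has remained open for minor-closed classes.\footnote{Liu cites a manuscript in preparation, \emph{Coarse structure for minor-free metrics}, which we have not seen.} The ordinary grid theorem does not decide it, since one extra vertex can destroy the fatness of a grid of any size.

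A much wider setting is that of \emph{region intersection graphs} \cite{Lee17}, the intersection graphs of connected sets in a minor-free graph. They can be dense, and over planar graphs they are the string graphs. Davies \cite{Davies25} and Chang, Conroy, Tan, and Zheng \cite{CCTZ} proved that string graphs are quasi-isometric to planar graphs. The extension to all minor-closed classes is expected by Davies and is recorded as unproved in \cite[Section~1.1]{GM26}. Region intersection graphs are also a basic source of graphs that exclude an induced minor. Gartland and Lokshtanov (see \cite{Gartland23}) conjectured that every graph excluding a fixed grid as an induced minor has a balanced separator dominated by a bounded number of vertices. Known cases include minor-free graphs \cite{FGT11} and graphs of bounded degree \cite{Korhonen23}.

\medskip
\noindent\textbf{Our results.}
We prove the coarse grid conjecture for $K_t$-minor-free graphs and for all region intersection graphs over them (Theorem~\ref{thm:main}). The number of balls is linear in the side of the grid and independent of the fatness. Their radius is linear in the fatness and independent of the grid. For minor-free graphs we also obtain the best possible radius, with a number of balls that depends on it (Theorem~\ref{thm:sandwich}).

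The proof uses the idea by which Fomin, Golovach, and Thilikos \cite{FGT08} approximated the hypertree width of hypergraphs with minor-free incidence graphs. In each part of the Robertson--Seymour decomposition they delete the apex hyperedges with their whole neighborhoods, which are cheap to cover. They then discard the virtual edges that no longer stand for a path, and show that the ordinary treewidth of the remainder determines the covering parameter. We do this with balls around the apices, and later with the regions through them.

To make the argument independent of the scale we need a second result. For every family of regions in a minor-free graph, one can contract clusters of bounded diameter, measured in regions, so that every region gets bounded diameter (Theorem~\ref{thm:partition}). For finite graphs this gives the extension expected by Davies (Theorem~\ref{thm:qi}).

Our third result is the Gartland--Lokshtanov conjecture for region intersection graphs over any proper minor-closed class, with a linear bound (Theorem~\ref{thm:dom}). Here a parity argument on surfaces brings the radius of the balls down to one.

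\section{Definitions and preliminaries}

\subsection{Basic definitions}

Graphs are finite and simple unless stated otherwise, and $t\geq 5$ is an integer. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. We write $N^r[X]$ for the set of vertices at distance at most $r$ from $X$. An \emph{$r$-ball} is a set $N^r[v]$. A \emph{connected partition} $\C$ of $G$ is a partition of $V(G)$ into connected sets, called \emph{clusters}. Contracting every cluster gives the minor $G/\C$. For graphs on surfaces we follow \cite{MT01}.

Given nonnegative vertex weights, a set $Z$ is a \emph{balanced separator} if each component of $G-Z$ has at most half of the total weight. A map $\varphi\colon V(G)\to V(G')$ is an \emph{$L$-quasi-isometry} if every vertex of $G'$ is within distance $L$ of its image and, for all $u,v$,
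\[
\dist_G(u,v)/L-L\leq \dist_{G'}(\varphi(u),\varphi(v))\leq L\cdot\dist_G(u,v)+L .
\]

Tree decompositions are written $(T,\chi)$, and $\tw(G)$ is the treewidth of $G$. We use three standard facts.
\begin{itemize}
\item[(T1)] Every clique lies in a bag. For every family of pairwise intersecting connected sets, some bag meets all of them.
\item[(T2)] For every choice of weights, some bag is a balanced separator.
\item[(T3)] Suppose that each vertex $v$ of $G_1$ is given a connected set $\Psi(v)$ of $G_2$, and that adjacent vertices get intersecting or adjacent sets. If $(T,\chi)$ is a tree decomposition of $G_2$, then the bags $\{v: \Psi(v)\cap\chi(\tau)\neq\emptyset\}$ form a tree decomposition of $G_1$.
\end{itemize}

\subsection{Coarse treewidth and fat grids}

For an integer $r\geq0$, the \emph{coarse treewidth} $\ctw_r(G)$ is the least $p$ such that $G$ has a tree decomposition with every bag contained in a union of at most $p$ $r$-balls. Thus $\ctw_0(G)=\tw(G)+1$.

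\begin{proposition}[\cite{NSS25}; see also \cite{Hick25}]\label{prop:nss}
For all $p,r$ there is an $L$ such that every graph $G$ with $\ctw_r(G)\leq p$ has an $L$-quasi-isometry to a graph of treewidth at most $2p-1$.
\end{proposition}

A \emph{model} $M$ of a graph $H$ in $G$ assigns a connected set $M_x$ of $G$ to every $x\in V(H)\cup E(H)$, so that $M_v\cap M_e\neq\emptyset$ whenever $v$ is an end of $e$. Distinct $x,y$ are \emph{unrelated} if neither is an end of the other. The model is \emph{$q$-fat} if $\dist_G(M_x,M_y)\geq q$ for all unrelated $x,y$. For $q\geq1$ and nonempty $G$, let $\fg_q(G)\geq1$ be the largest $k$ such that $G$ has a $q$-fat model of the $(k\times k)$-grid.

A $2$-fat model of $H$ makes $H$ an induced minor of $G$. Indeed, for each edge $e=uv$, take a shortest path from $M_u$ to $M_v$ inside $M_e$ and add its inner vertices to $M_u$.

The easy direction of our theorems comes from the bramble of crosses, as in \cite{FGT08}.

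\begin{lemma}\label{lem:cross}
Let $k=\fg_{2r+1}(G)$. Then $\ctw_r(G)\geq k$. Moreover, for some weights, no balanced separator is covered by fewer than $k/2$ $r$-balls.
\end{lemma}

\begin{proof}
Call the union of the sets $M_x$ over the vertices and edges of one row of the grid a \emph{row set}, and define column sets likewise. An $r$-ball meets at most one row set and at most one column set. So fewer than $k$ balls miss the union of some row set and some column set. These unions are connected and pairwise intersect, and (T1) gives the first claim.

For the second, put weight one on a vertex of $M_v$ for each vertex $v$ of the grid. Fewer than $k/2$ balls miss a column set and more than $k/2$ row sets. Together these form a connected set of weight more than $k^2/2$.
\end{proof}

\subsection{Regions}

A \emph{region system} is a pair $(G,\R)$, where $\R$ is a family of connected sets of $G$, called \emph{regions}, and every vertex and every edge of $G$ lies inside a region. The \emph{pieces} of a set $X\subseteq V(G)$ are the vertex sets of the components of the graphs $G[R\cap X]$, $R\in\R$. Let $X^+$ be the graph on $X$ in which two vertices are adjacent if they lie in a common piece of $X$, and let $d_X$ be the distance in $X^+$. Then $G[X]\subseteq X^+$, and $X\subseteq X'$ implies $d_{X'}\leq d_X$ on $X$. We write $d$ for $d_{V(G)}$.

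A graph $S$ is a \emph{region intersection graph over $G$} if there are connected sets $R_v$ of $G$, $v\in V(S)$, such that distinct $u,v$ are adjacent exactly when $R_u\cap R_v\neq\emptyset$. After deleting the vertices and edges of $G$ that lie inside no $R_v$, these sets form a region system. We put
\[
R(Y)=\bigcup_{v\in Y}R_v,\qquad \Phi(X)=\{v\in V(S): R_v\cap X\neq\emptyset\}.
\]
Both maps take connected sets to connected sets.

Every $K_t$-minor-free graph is a region intersection graph over its $1$-subdivision, which is again $K_t$-minor-free: take as regions the stars around the original vertices.

\section{When regions can be contracted}

In this section $(G,\R)$ is a region system and $G$ is $K_t$-minor-free.

\subsection{Supernodes and clusters}

We adapt the buffered cop decomposition of Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than \cite{CCLMST24}, which builds on \cite{AGGNT19}. The alternation between creating supernodes and growing buffers is theirs. They assign vertices to nearest supernodes. We cannot do so, because the Voronoi cells of $d_X$ need not be connected in $G$. Instead we assign vertices in boundedly many rounds, and let the radius bound depend on the position of a supernode in a list.

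The construction assigns vertices to clusters, and an assignment is never changed. Each cluster $C_z$ starts as a single vertex $z$, its \emph{center}. Clusters are grouped into \emph{supernodes}, and we identify a supernode with the union of its clusters. When a supernode $\eta$ is created, it receives all its centers and a fixed \emph{domain} $X_\eta$, which will always contain it. We write $d_\eta$ for $d_{X_\eta}$. The centers of $\eta$ will lie on at most $t$ shortest paths of $X_\eta^+$. Hence
\begin{equation}\label{eq:centers}
\text{a $d_\eta$-ball of radius $\rho$ contains at most $t(2\rho+1)$ centers of $\eta$.}
\end{equation}

Put $\rho_{t-1}=10t$ and $\rho_{p-1}=40t^2\rho_p^2$ for $p=t-1,\dots,2$. The construction is recursive. A \emph{call} $(X;\eta_1,\dots,\eta_m)$ consists of a connected set $X$ of unassigned vertices and a list of supernodes, in order of creation, such that:
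\begin{itemize}
\item[(I1)] every vertex outside $X$ with a neighbor in $X$ lies in one of $\eta_1,\dots,\eta_m$;
\item[(I2)] $\eta_1,\dots,\eta_m$ are connected and pairwise adjacent, and $X\subseteq X_{\eta_m}\subseteq\dots\subseteq X_{\eta_1}$;
\item[(I3)] if $v\in C_z\subseteq\eta_p$ has a neighbor in $X$, then $d_{\eta_p}(v,z)\leq\rho_p$.
\end{itemize}
By (I2), $m\leq t-1$. We begin with one call, with an empty list, for each component of $G$. A call performs one of the two steps below. It then recurses, with the updated list, on each component of the unassigned part of $X$. Both steps use the following routine.

\paragraph{Distributing pieces.}
The input is a supernode $\eta$, an integer $\rho\geq1$, and a set $U_z$ for each center $z$ of $\eta$. The set $U_z$ lies within $d_\eta$-distance $\rho$ of $z$, and it is a union of pieces of $X$, each meeting or adjacent to $C_z$. If $U_z$ meets $U_{z'}$, then $d_\eta(z,z')\leq2\rho$. By \eqref{eq:centers}, greedy coloring splits the centers into at most $t(4\rho+1)\leq5t\rho$ \emph{rounds} such that the sets $U_z$ of one round are disjoint.

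Take the rounds in order. For each $z$ in the current round, consider each component $Y$ of the unassigned part of $U_z$. If $Y$ has an assigned neighbor in $U_z$, choose one, call it the \emph{anchor} of the vertices of $Y$, and add $Y$ to its cluster. Otherwise $Y$ contains one of the pieces forming $U_z$, so it is adjacent to $C_z$, and we add it to $C_z$.

The routine assigns all of $\bigcup_z U_z$ and keeps the clusters connected. A vertex assigned without an anchor is within $d_\eta$-distance $\rho$ of its center. Any other vertex is within $d_\eta$-distance $2\rho$ of its anchor, which was assigned before the current round. So following anchors back through one run of the routine covers $d_\eta$-distance at most $10t\rho^2$.

\paragraph{Creating a supernode.}
This step is taken if all of $\eta_1,\dots,\eta_m$ are adjacent to $X$. Then $m\leq t-2$. Choose $x\in X$ and, for each $i$, a shortest path of $X^+$ from $x$ to a vertex with a $G$-neighbor in $\eta_i$. Create $\eta_{m+1}$ with domain $X$, and take as its centers $x$ and the vertices of these paths. Run the routine for $\eta_{m+1}$ with $\rho=1$, where $U_z$ is the union of the pieces of $X$ containing $z$. Append $\eta_{m+1}$ to the list.

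\paragraph{Retiring a supernode.}
Otherwise choose an $\eta_i$ that is not adjacent to $X$. For each center $z$ of $\eta_{i+1},\dots,\eta_m$, let $U_z$ be the union of the pieces of $X$ that are adjacent to $C_z$ at the start of the step. Run the routine for $\eta_{i+1},\dots,\eta_m$, \emph{in this order}. For $\eta_p$ use $\rho=2\rho_p$, which is allowed by (I3) since $\rho_p+2\leq 2\rho_p$. Remove $\eta_i$ from the list.

\begin{lemma}\label{lem:radius}
All calls satisfy (I1)--(I3), and the construction ends with a connected partition $\C$ of $G$. Every supernode is connected, and $d_\eta(v,z)\leq\rho_1$ whenever $v\in C_z\subseteq\eta$.
\end{lemma}

\begin{proof}
Creating shrinks $X$, and retiring shortens the list, so the recursion ends. The vertices of $X$ are assigned only by its call and the descendants of that call. Conditions (I1) and (I3) concern vertices that are already assigned, and (I2) survives the growth of clusters. So calls in other branches do not affect these conditions.

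Consider a creating step. Consecutive centers on each chosen path share a piece. Hence $\eta_{m+1}=\bigcup_zU_z$ is connected, and it is adjacent to every $\eta_i$. Anchors lead from each new vertex to its center, within distance $10t\leq\rho_{m+1}$. All three conditions follow.

Consider a retiring step. Condition (I2) is kept. So is (I1), as $\eta_i$ has no neighbor in $X$ and new vertices go to $\eta_{i+1},\dots,\eta_m$. Suppose that $v$ is assigned to $C_z\subseteq\eta_j$ in this step. Following anchors from $v$, we stay in $C_z\cap X$ and end at a vertex without an anchor. That vertex was assigned in the run for $\eta_j$. So the whole chain was assigned in runs for supernodes $\eta_p$ with $p\geq j$. For these we have $d_{\eta_j}\leq d_{\eta_p}$ and $\rho_p\leq\rho_j$. Therefore
\[
d_{\eta_j}(v,z)\leq 2\rho_j+(t-1)\cdot10t(2\rho_j)^2\leq\rho_{j-1}.
\]
Since $\eta_j$ moves to position $j-1$, condition (I3) is kept. In both steps the bound obtained for a new vertex is at most $\rho_1$.
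\end{proof}

\subsection{Regions in the quotient}

From now on, supernodes and clusters are taken in their final state.

\begin{lemma}\label{lem:buffer}
Let $P$ be a connected subset of a region, and let $\eta$ be the earliest created supernode meeting $P$. Then $P$ meets at most $n_0=t(2\rho_1+3)$ clusters of $\eta$, and every other supernode meeting $P$ is adjacent to $\eta$.
\end{lemma}

\begin{proof}
By (I1), the neighbors of $X_\eta$ outside it lie in earlier supernodes, which $P$ avoids. So $P\subseteq X_\eta$, and $P$ lies in one piece of $X_\eta$. The first claim follows from Lemma~\ref{lem:radius} and \eqref{eq:centers}.

Let $v\in P\cap\eta'$ with $\eta'\neq\eta$. Both domains contain $v$, so the call creating $\eta'$ is a descendant of the call creating $\eta$. If $\eta$ is still on its list, then $\eta'$ is adjacent to $\eta$.

Otherwise $\eta$ was retired in an intermediate call $(X;\eta_1,\dots,\eta_m)$, say as $\eta_i$, and $v\in X$ was still unassigned after that step. No vertex of $X$ is ever assigned to $\eta$, so $P\not\subseteq X$. Hence the component $P'$ of $G[P\cap X]$ containing $v$ has a neighbor $u\in P\setminus X$. By (I1), $u\in\eta_p$ for some $p$. We have $p\geq i$ by the choice of $\eta$, and $p\neq i$ because $\eta_i$ is not adjacent to $X$. Thus $P'$ lies in a piece of $X$ adjacent to $\eta_p$, where $p>i$. The retiring step assigned all of that piece, including $v$, a contradiction.
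\end{proof}

\begin{theorem}\label{thm:partition}
For every $t$ there is an integer $D$ such that every region system $(G,\R)$ with $G$ $K_t$-minor-free has a connected partition $\C$ in which
\begin{itemize}
\item[(i)] $d(x,y)\leq D$ for all $x,y$ in the same cluster, and
\item[(ii)] any two clusters meeting the same region are at distance at most $D$ in $G/\C$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:radius} gives (i) for any $D\geq2\rho_1$. Call a connected subset $P$ of a region \emph{$j$-guarded} if there are $j$ pairwise adjacent supernodes, disjoint from $P$, each adjacent to every supernode that meets $P$. Every region is $0$-guarded. No set is $(t-1)$-guarded, as this would give a $K_t$ minor.

Put $L_{t-1}=0$ and $L_j=(n_0+1)(L_{j+1}+2)$. We show by downward induction that the clusters meeting a $j$-guarded set $P$ are pairwise within distance $L_j$ in $G/\C$. Take $\eta$ as in Lemma~\ref{lem:buffer}. By that lemma, each component of $G[P\setminus\eta]$ is $(j+1)$-guarded. Form a graph whose nodes are these components and the clusters of $\eta$ meeting $P$, with adjacency taken from $G$. It is connected, and no two of the components are adjacent. So a path in it contains at most $n_0$ clusters and at most $n_0+1$ components. Each component can be crossed in $L_{j+1}$ steps of $G/\C$, which gives the bound $L_j$. We take $D=\max\{2\rho_1,L_0\}$.
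\end{proof}

\begin{theorem}\label{thm:qi}
For every $t$ there is an $L$ such that every region intersection graph $S$ over a $K_t$-minor-free graph $G$ has an $L$-quasi-isometry to a minor of $G$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:partition} to the region system of $S$. For each $v$, choose $x_v\in R_v$ and let $\varphi(v)$ be its cluster. Let $\ell$ be the distance between $\varphi(u)$ and $\varphi(v)$ in $G/\C$. By (ii), $\ell\leq D(\dist_S(u,v)+1)$, and every cluster is within distance $D$ of the image of $\varphi$. By (i),
$\dist_S(u,v)\leq d(x_u,x_v)+1\leq(D+1)(\ell+1)$.
So $L=D+1$ works.
\end{proof}

\section{Graphs on surfaces}

\subsection{Fat grids in subgraphs}

\begin{proposition}[\cite{DH08}]\label{prop:linear}
For every graph $H$ there is a $c$ such that every $H$-minor-free graph of treewidth at least $cn$ has the $(n\times n)$-grid as a minor.
\end{proposition}

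\begin{proposition}[\cite{GRS04}]\label{prop:disc}
If $n\geq g(l+1)$ and the $(n\times n)$-grid is embedded in a surface of Euler genus less than $g^2$, then some $(l\times l)$-subgrid lies in a closed disc bounded by its boundary cycle.
\end{proposition}

\begin{lemma}\label{lem:flat}
For every $h$ there is an $a_h$ with the following property. Let $\Gamma$ be a graph of Euler genus at most $h$, let $O$ be a set of at most $h$ of its vertices, and let $q,k\geq1$. Every subgraph $F\subseteq\Gamma$ with $\tw(F)\geq a_hqk$ has a model of the $(k\times k)$-grid that, with distances measured in $\Gamma$, is $q$-fat and at distance at least $q$ from $O$.
\end{lemma}

\begin{proof}
Put $l=3q(k+1)+1$ and $n=(h+1)^2(l+1)$. Graphs of Euler genus at most $h$ exclude a fixed minor. So for large $a_h$, Proposition~\ref{prop:linear} gives an $(n\times n)$-grid minor in $F$. Extend its branch sets to a connected partition of the component of $\Gamma$ containing them, and contract the clusters. The resulting graph $\Gamma^*$ has Euler genus at most $h$ and contains the grid as a spanning subgraph. Fix an embedding of $\Gamma^*$ of Euler genus at most $h$.

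Among $h+1$ disjoint subgrids of side $(h+1)(l+1)$, one contains no image of a vertex of $O$. By Proposition~\ref{prop:disc}, it has an $(l\times l)$-subgrid drawn in a disc bounded by its boundary cycle. Give this subgrid coordinates in $\{0,\dots,l-1\}^2$. A grid with an extra vertex joined to its boundary is $3$-connected, so by Whitney's theorem the faces of the subgrid in the disc are its unit squares. Every other vertex of $\Gamma^*$ can reach the boundary cycle without using inner vertices of the subgrid, so it is not drawn in a square disjoint from that cycle. Hence every edge of $\Gamma^*$ at a vertex of $\{2,\dots,l-3\}^2$ stays in the subgrid and changes each coordinate by at most one.

Represent the vertex $(i,j)$, $1\leq i,j\leq k$, by the square of $\ell_\infty$-radius $q$ around $(3qi,3qj)$. Represent an edge by the segment of length $q$ joining the midpoints of the facing sides of its two squares. Unrelated elements are at $\ell_\infty$-distance at least $q$, and all elements are at $\ell_\infty$-distance at least $2q$ from the boundary. So this model is $q$-fat in $\Gamma^*$ and at distance at least $q$ from the image of $O$. Now replace each grid vertex by its original branch set in $F$. Distances in $\Gamma$ are at least those in $\Gamma^*$.
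\end{proof}

\subsection{Separating with few paths}

The next lemma is needed only for Theorem~\ref{thm:dom}. It plays the role of the fundamental cycle separators of Lipton and Tarjan \cite{LT79}. Our paths may cross arbitrarily and need not form a tree, so we use a degree argument modulo two, of the kind familiar from sweepouts in geometry.

\begin{lemma}\label{lem:haven}
For every $h$ there is a $b_h$ with the following property. Let $F$ have Euler genus at most $h$, and let $\C$ be a connected partition of $F$ with $\tw(F/\C)<w$, where $w\geq1$. Fix a center in each cluster and, for every vertex $v$, a path $\gamma_v$ in $F$ from $v$ to the center of its cluster. Call $Z\subseteq V(F)$ \emph{small} if it is covered by at most $b_hw$ of these paths. Then there is no map $\beta$ that assigns to each small $Z$ a connected set $\beta(Z)$ disjoint from $Z$, with $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$.
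\end{lemma}

\begin{proof}
Suppose that $\beta$ exists, with $b_h$ sufficiently large. All its values lie in $\beta(\emptyset)$, so we may assume that $F$ is connected. As $V(F)$ cannot be small, $F$ has at least three vertices. Take a $2$-cell embedding of $F$ in a surface $\Sigma$ of Euler genus at most $h$. Add a \emph{face vertex} in every face and join it to every corner of that face, allowing parallel edges. This divides $\Sigma$ into triangles, and each edge lies on exactly two of them. An edge is \emph{inner} if it is an edge of $F$ inside a cluster, and \emph{outer} otherwise. We identify sets of edges and sets of triangles with chains over $\mathbb{Z}_2$.

\paragraph{Splitting the triangles.}
Put a vertex in each triangle and join it to the three corners. Delete each outer edge and join the two triangles that shared it. Contract the clusters and simplify. The resulting graph $\Lambda$ embeds in $\Sigma$.

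For a cluster $x$, let $\Psi(x)=\{x\}$. For a triangle or face vertex $x$, let $\Psi(x)$ be the set of clusters meeting the boundary of the face of $F$ that contains $x$. Each $\Psi(x)$ is connected in $F/\C$ and lies within distance $3$ of $x$ in $\Lambda$. Adjacent vertices of $\Lambda$ get intersecting sets. So $\Psi$ turns a $7$-fat model in $\Lambda$ into a $1$-fat model in $F/\C$. Lemma~\ref{lem:cross} gives $\fg_7(\Lambda)\leq w$, and Lemma~\ref{lem:flat} gives $\tw(\Lambda)<7a_h(w+1)$.

Take a rooted binary tree decomposition of $\Lambda$ of minimum width in which each triangle has its own leaf, whose bag contains it. For a node, let $U$ be the set of triangles whose leaves lie in its subtree. An outer edge of $\partial U$ corresponds to an edge of $\Lambda$ from $U$ to a triangle outside $U$, and one end of that edge is in the bag of the node. So $\partial U$ has at most $m=3(\tw(\Lambda)+1)$ outer edges. Thus the set $\Omega$ of all triangles can be split in two repeatedly, down to single triangles, so that every set that occurs has at most $m$ outer edges in its boundary.

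\paragraph{Shortening boundaries.}
For an inner edge $e=uv$, the chain $c_e=e+\gamma_u+\gamma_v$ is a cycle. Since $H_1(\Sigma;\mathbb{Z}_2)$ has dimension at most $h$, we can fix at most $h$ of these cycles whose classes span the classes of all of them. Let $z_e$ be a boundary obtained by adding some of the fixed cycles to $c_e$. For outer $e$, let $z_e=0$. For a set $U$ of triangles define the boundary
\[
s(U)=\partial U+\sum_{e\in\partial U}z_e .
\]
The map $s$ is linear, and $s(\Omega)=0$.

Say that $Z\subseteq V(F)$ \emph{carries} a set of edges if it contains all their ends that lie in $F$. In the sum defining $s(U)$, each inner edge $e$ of $\partial U$ cancels against the term $e$ of $c_e$. Apart from the fixed cycles, $\gamma_v$ occurs once for every inner edge of $\partial U$ at $v$. As $\partial U$ has even degrees, these copies cancel unless $v$ is an end of an outer edge of $\partial U$. So if $\partial U$ has at most $m$ outer edges, then $s(U)$ is carried by a union of at most $2m+2h$ paths $\gamma_v$. We choose $b_h$ so that $b_hw\geq4m+4h$.

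\paragraph{Counting the insides.}
Let $b$ be a boundary carried by a small set $Z$. There are exactly two sets $U$ with $\partial U=b$, and they are complementary. Since $\beta(Z)$ is connected and meets no edge of $b$, all triangles with a corner in $\beta(Z)$ belong to the same one of them. Let $I(b)$ be the other one. It does not depend on $Z$, as one sees by comparing $Z$ with the least set carrying $b$. If one small set $Z$ carries $b_1,\dots,b_j$, then
\begin{equation}\label{eq:add}
I(b_1+\dots+b_j)=I(b_1)+\dots+I(b_j),
\end{equation}
because the right side has the correct boundary and contains no triangle with a corner in $\beta(Z)$.

Applying \eqref{eq:add} at every split of $\Omega$ gives
\[
\sum_{f\in\Omega}I(s(f))=I(s(\Omega))=I(0)=0.
\]
On the other hand, for a single triangle $f$, a union of at most $2+2h$ paths carries $\partial f$ and the three chains $z_e$, $e\in\partial f$. Also $I(\partial f)=f$. So \eqref{eq:add} gives $I(s(f))=f+\sum_{e\in\partial f}I(z_e)$. In the sum over all $f$, each edge occurs twice. Hence $\sum_{f}I(s(f))=\Omega\neq0$, a contradiction.
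\end{proof}

\section{Minor-free graphs and their region intersection graphs}

\subsection{The structure theorem}\label{sec:structure}

The \emph{adhesion sets} at a node $\tau$ of a tree decomposition are the sets $\chi(\tau)\cap\chi(\sigma)$ for the neighbors $\sigma$ of $\tau$. The \emph{torso} at $\tau$ is $G[\chi(\tau)]$ with each of these sets made into a clique.

\begin{proposition}[\cite{RS03}]\label{prop:structure}
For every $t$ there is an $h\geq1$ such that every $K_t$-minor-free graph $G$ has a tree decomposition $(T,\chi)$ with adhesion sets of size at most $h$ and the following property. From the torso at each node $\tau$ one can delete a set $A_\tau$ of at most $h$ \emph{apices} to obtain a graph $J=J_0\cup J_1\cup\dots\cup J_s$, $s\leq h$, where
\begin{itemize}
\item[(a)] $J_0$ is embedded in a surface of Euler genus at most $h$, and the \emph{vortices} $J_1,\dots,J_s$ are pairwise disjoint;
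\item[(b)] there are disjoint closed discs $\Delta_1,\dots,\Delta_s$ such that $\Delta_i$ meets $J_0$ exactly in the vertices of $V(J_0)\cap V(J_i)$, which lie on its boundary, say in the order $u_1,\dots,u_m$;
\item[(c)] $J_i$ has a path decomposition $B(u_1),\dots,B(u_m)$ with $u_j\in B(u_j)$ and $|B(u_j)|\leq h$.
\end{itemize}
\end{proposition}

Fix a node $\tau$. In each disc $\Delta_i$ draw the missing edges of the path $u_1\cdots u_m$, which we call a \emph{rim}, and a new vertex adjacent to the whole rim, which we call a \emph{hub}. This extends $J_0$ to a graph $\Gamma$ of Euler genus at most $h$. For a vertex $u$ of $J_0$ outside the rims, put $B(u)=\{u\}$.

Let $G'$ be a subgraph of $G-A_\tau$. Following \cite{FGT08}, we keep only the edges of the torso that $G'$ can realize. Let $J'$ be the graph on $\chi(\tau)\cap V(G')$ in which $u$ and $v$ are adjacent if $G'$ has a $u$--$v$ path with no inner vertex in $\chi(\tau)$. The neighbors of a component of $G-\chi(\tau)$ lie in one adhesion set, so $J'\subseteq J$. Let
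\[
F=F(\tau,G')\subseteq\Gamma
\]
be the union of $J'\cap J_0$ and the rims. The next two lemmata pass from $G'$ to $F$ and back. The first is the usual way of handling vortices (see \cite{DH08}).

\begin{lemma}\label{lem:down}
For $v\in V(J')$, the set $\Psi(v)=\{u\in V(F): v\in B(u)\}$ is connected in $F$. Adjacent vertices of $J'$ get intersecting or adjacent sets. Consequently, $\tw(J')+1\leq h(\tw(F)+1)$.
\end{lemma}

\begin{proof}
If $v$ lies in a vortex, then $\Psi(v)$ is a subpath of its rim. Otherwise $\Psi(v)=\{v\}$. An edge $vv'$ of $J'\cap J_0$ is an edge of $F$, with $v\in\Psi(v)$ and $v'\in\Psi(v')$. Any other edge of $J'$ lies inside a set $B(u)$. The last claim follows from (T3).
\end{proof}

\begin{lemma}\label{lem:up}
Let $M$ be a model of a graph $H$ in $F$ that avoids the rims. Then $G'$ has a model $M'$ of $H$ with the following property. For every walk $P$ in $G-A_\tau$ from $M'_x$ to $M'_y$, there is a walk $P^*$ in $J_0$, from $M_x$ to either $M_y$ or a rim, whose inner vertices avoid the rims and form a subsequence of $P$. If $P$ is a walk in $G'$, then $P^*$ is a walk in $F$.
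\end{lemma}

\begin{proof}
Each $M_x$ is connected in $J'$. Let $M'_x$ consist of $M_x$ and the components of $G'-\chi(\tau)$ adjacent to it in $G'$. By the definition of $J'$, this is a model in $G'$.

If an end of $P$ lies in one of the added components, extend $P$ through that component to $M_x$ or $M_y$, respectively. List the vertices of the extended walk that lie in $\chi(\tau)$, omitting immediate repetitions. This is a walk in $J$ from $M_x$ to $M_y$, and it is a walk in $J'$ if $P$ is in $G'$. Stop it at its first rim vertex, if there is one. All edges of $J$ at a non-rim vertex of $J_0$ belong to $J_0$, so the resulting walk $P^*$ is as required.
\end{proof}

\subsection{The coarse grid theorem}

Let $G$ be $K_t$-minor-free and $r\geq0$. Root the decomposition of Proposition~\ref{prop:structure}. Let $Q_\tau$ be the adhesion set between $\tau$ and its parent, with $Q_\tau=\emptyset$ at the root. Put
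\[
W_\tau=N^r[A_\tau\cup Q_\tau],\qquad F_\tau=F(\tau,G-W_\tau),\qquad w=\max_\tau\tw(F_\tau)+1 .
\]
All balls here are taken in $G$.

\begin{lemma}\label{lem:upper}
$\ctw_r(G)\leq h(w+2)$.
\end{lemma}

\begin{proof}
Let $V_\tau$ be the union of the bags in the subtree of $\tau$. We show by induction from the leaves that $G[V_\tau]$ has a tree decomposition in which every bag is covered by $h(w+2)$ $r$-balls and some bag contains $N^r[Q_\tau]\cap V_\tau$.

By Lemma~\ref{lem:down}, the graph $J'$ defined by $\tau$ and $G-W_\tau$ has a tree decomposition with bags of size at most $hw$. Add $W_\tau\cap V_\tau$ to all its bags, at the cost of $2h$ balls. We call these the \emph{central} bags. They decompose the subgraph induced by $(W_\tau\cap V_\tau)\cup\chi(\tau)$, and each contains $N^r[Q_\tau]\cap V_\tau$.

Let $Y$ be a component of the rest of $G[V_\tau]$, and let $N(Y)$ be its set of outside neighbors. The set $N(Y)\setminus W_\tau$ is a clique of $J'$, so $N(Y)$ lies in a central bag. Also $Y\cup N(Y)\subseteq V_\sigma$ for some child $\sigma$ of $\tau$. Every path from $\chi(\tau)$ to $V_\sigma$ meets $Q_\sigma$, and therefore
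\[
N(Y)\subseteq(W_\tau\cup\chi(\tau))\cap V_\sigma\subseteq N^r[Q_\sigma]\cap V_\sigma .
\]
So the decomposition of $G[V_\sigma]$, restricted to $Y\cup N(Y)$, has a bag containing $N(Y)$. Join this bag to a central bag containing $N(Y)$. Doing so for every $Y$ completes the induction.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\tw(F_\tau)\geq a_h(2r+5)k$ for some $\tau$, then $\fg_{2r+2}(G)\geq k$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flat} to $F_\tau\subseteq\Gamma$, with $q=2r+5$ and with $O$ the set of hubs. We obtain a model $M$ of the $(k\times k)$-grid in $F_\tau$ that is $(2r+5)$-fat in $\Gamma$ and at distance at least $2r+4$ from the rims. Let $M'$ be the model in $G-W_\tau$ given by Lemma~\ref{lem:up}.

Let $P$ be a path of $G$ of length $\ell$ between $M'_x$ and $M'_y$, where $x,y$ are unrelated. If $P$ meets $A_\tau$, then $\ell\geq2r+2$, because its ends lie outside $N^r[A_\tau]$. Otherwise $P^*$ has length at most $\ell+2$ and at least $2r+4$. So again $\ell\geq2r+2$.
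\end{proof}

Lemmata~\ref{lem:cross}, \ref{lem:upper}, and \ref{lem:lower}, the last with $k=\fg_{2r+2}(G)+1$, give the following theorem.

\begin{theorem}\label{thm:sandwich}
For every $t$ there is a $c$ such that for every nonempty $K_t$-minor-free graph $G$ and every $r\geq0$,
\[
\fg_{2r+2}(G)\leq\ctw_r(G)\leq c\,(r+1)\cdot\fg_{2r+2}(G).
\]
\end{theorem}

\noindent{\bf Remark.}
The radius cannot be lowered. For $r\geq1$, join a new vertex to every vertex of a large grid by a path of length $r$. This graph has no $K_6$ minor and has diameter at most $2r$, so $\fg_{2r+2}=1$. An $(r-1)$-ball contains only $O(r^2)$ grid vertices, so $\ctw_{r-1}$ is unbounded.

Abrishami et al.\ \cite{ACKPPR25} conjectured that if, for all weights, $G$ has a balanced separator covered by $p$ $r$-balls, then $\ctw_r(G)$ is bounded in terms of $p$ and $r$. Lemma~\ref{lem:cross} and Theorem~\ref{thm:sandwich} prove this for $K_t$-minor-free graphs, with the bound $2c(r+1)p$.

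\medskip
We now use Theorem~\ref{thm:partition} to remove the dependence of the number of balls on the scale. The same step extends the result to region intersection graphs.

\begin{theorem}\label{thm:main}
For every $t$ there is an integer $c$ such that for every nonempty region intersection graph $S$ over a $K_t$-minor-free graph and every $q\geq1$,
\[
\ctw_{cq}(S)\leq c\cdot\fg_q(S).
\]
In particular, if $S$ has no $q$-fat model of the $(k\times k)$-grid, then $S$ has an $L$-quasi-isometry to a graph of treewidth at most $2ck$, where $L$ depends only on $t$, $k$, and $q$.
\end{theorem}

\begin{proof}
Let $(G,\{R_v\})$ be the region system of $S$. Apply Theorem~\ref{thm:partition} to $G$ with the larger regions $R(N_S^q[v])$, $v\in V(S)$, and let $d$ refer to these regions. The graph $G^*=G/\C$ is $K_t$-minor-free. For a set $X$ of clusters, write $\Phi(X)$ for $\Phi(\bigcup X)$.

Let $M$ be a $(2D+2)$-fat model in $G^*$. The sets $\Phi(M_x)$ form a model in $S$. If $u\in\Phi(M_x)$ and $v\in\Phi(M_y)$ are at distance at most $q$, then the region $R(N_S^q[u])$ meets clusters of both $M_x$ and $M_y$. By (ii), this is impossible for unrelated $x,y$. So $\fg_{2D+2}(G^*)\leq\fg_q(S)$.

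By Theorem~\ref{thm:sandwich}, $G^*$ has a tree decomposition $(T,\chi)$ whose bags are covered by $O_t(\fg_q(S))$ $D$-balls. The clusters meeting $R_v$ form a connected set of $G^*$. So by (T3), the sets $\Phi(\chi(\tau))$ form a tree decomposition of $S$.

Let $X$ be a $D$-ball of $G^*$, and fix a vertex $x$ in its central cluster and a vertex $u$ with $x\in R_u$. By (i), every $y\in\bigcup X$ has $d(x,y)\leq D^2+2D$. If $y\in R_v$, then
\[
\dist_S(u,v)\leq(2q+1)\,d(x,y)+1\leq3(D+1)^2q .
\]
So $\Phi(X)$ lies in one ball of $S$ of radius $3(D+1)^2q$. This proves the inequality. The last claim follows from Proposition~\ref{prop:nss}.
\end{proof}

By Lemma~\ref{lem:cross}, sufficiently subdivided grids show that the number of balls must be at least linear in $\fg_q(S)$. The example in the remark shows that the radius must be at least linear in $q$.

\subsection{Dominated separators}

\begin{theorem}\label{thm:dom}
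For every $t$ there is a $c$ with the following property. Let $S$ be a region intersection graph over a $K_t$-minor-free graph, and suppose that the $(k\times k)$-grid is not an induced minor of $S$. Then for all nonnegative vertex weights there is a set $X$ of at most $ck$ vertices such that $N^1[X]$ is a balanced separator of $S$.
\end{theorem}

\begin{proof}
Let $(G,\{R_v\})$ be the region system of $S$, and assume that the total weight is one. Move the weight of each $v$ to a vertex of $R_v$. By (T2), the decomposition of Proposition~\ref{prop:structure} has a node $\tau$ such that every component of $G-\chi(\tau)$ has weight at most $1/2$.

Put $S'=S-\Phi(A_\tau)$, and let $G'$ be the union of the graphs $G[R_v]$, $v\in V(S')$. With these regions, $G'$ is a region system for $S'$. Define $J'$ and $F=F(\tau,G')$ as in Section~\ref{sec:structure}. Let $\R$ consist of the vertices and edges of $F$ and, for each $v\in V(S')$, the components of the subgraph of $F$ induced by its non-rim vertices in $R_v$. Since $F$ has Euler genus at most $h$, Theorem~\ref{thm:partition} applies to $(F,\R)$. Let $\C$ be the partition it gives. Its constant $D$ depends only on $t$.

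\paragraph{The quotient has small treewidth.}
Suppose that $\tw(F/\C)\geq a_h(5D+2)k$. Adding the hubs to $F/\C$ gives a minor of $\Gamma$. Apply Lemma~\ref{lem:flat} to it, with $O$ the set of hubs, and undo the contractions. By (ii), we obtain a model $M$ of the $(k\times k)$-grid in $F$ in which each $M_x$ is at $d$-distance more than $5$ from the rims and from every unrelated $M_y$.

Let $M'$ be the model in $G'$ given by Lemma~\ref{lem:up}. The sets $\{v\in V(S'):R_v\cap M'_x\neq\emptyset\}$ form a model in $S'$. It is not $2$-fat, since $S'$ is an induced subgraph of $S$. So there are unrelated $x,y$ and equal or adjacent $u,v\in V(S')$ such that $R_u$ meets $M'_x$ and $R_v$ meets $M'_y$. Take a walk $P$ in $G'$ from $M'_x$ to $M'_y$ that runs first in $R_u$ and then in $R_v$. The inner vertices of $P^*$ split into at most two consecutive parts, each inside a member of $\R$, and $P^*$ has at most three further edges. So its ends are at $d$-distance at most $5$, a contradiction. Hence $\tw(F/\C)<w$ for some $w=O_t(k)$.

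\paragraph{Small sets give dominated sets.}
Fix a center in each cluster. By (i), each vertex $v$ of $F$ has a path $\gamma_v$ to its center that is covered by at most $D$ members of $\R$. For a set $Z$ that is small in the sense of Lemma~\ref{lem:haven}, put
\[
\widehat Z=\Phi\Bigl(A_\tau\cup\bigcup_{u\in Z}B(u)\Bigr)\subseteq V(S).
\]
For each $R\in\R$, the set $\bigcup_{u\in R}B(u)$ either lies in some $R_v$ or has at most $2h$ vertices. We have $\Phi(R_v)=N^1[v]$, and each vertex of $G$ lies in some $R_v$. So $\widehat Z\subseteq N^1[X]$ for a set $X$ of at most $h+2hDb_hw=O_t(k)$ vertices. Supersets of balanced separators are balanced, so it remains to show that some $\widehat Z$ is balanced.

\paragraph{One of these sets is balanced.}
Suppose not. Then for each small $Z$, the graph $S-\widehat Z$ has a unique component $Y_Z$ of weight more than $1/2$. The set $R(Y_Z)$ is connected in $G'$, and it meets $\chi(\tau)$ by the choice of $\tau$. So $R(Y_Z)\cap\chi(\tau)$ is connected in $J'$. By Lemma~\ref{lem:down}, the set
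\[
\beta(Z)=\{u\in V(F): B(u)\cap R(Y_Z)\neq\emptyset\}
\]
is connected in $F$. It is disjoint from $Z$ by the definition of $\widehat Z$. If $Z\subseteq Z'$, then $Y_{Z'}\subseteq Y_Z$, and so $\beta(Z')\subseteq\beta(Z)$. This contradicts Lemma~\ref{lem:haven}.
\end{proof}

The bound is tight up to the constant, as the $((k-1)\times(k-1))$-grid shows. Every planar graph is an induced minor of some grid. So Theorem~\ref{thm:dom} gives balanced separators dominated by a bounded number of vertices whenever $S$ excludes a fixed planar graph as an induced minor.

\begin{thebibliography}{99}

\bibitem{AGGNT19} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. \emph{SIAM J. Comput.} 48, 2019.

\bibitem{ACKPPR25} T.~Abrishami, J.~Czy\.zewska, K.~Kluk, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\c{a}\.zewski. On coarse tree decompositions and coarse balanced separators. arXiv:2502.20182.

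\bibitem{AD25} S.~Albrechtsen and J.~Davies. Counterexample to the conjectured coarse grid theorem. arXiv:2508.15342.

\bibitem{BPP26} V.~Bla\v{z}ej, Mi.~Pilipczuk, and E.~Protopapas. A coarse Menger's theorem for planar and bounded genus graphs. arXiv:2605.11112.

\bibitem{CCLMST24} H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. SODA 2024.

\bibitem{CCTZ} H.-C.~Chang, J.~Conroy, Z.~Tan, and D.~W.~Zheng. Cutting planarians: planar emulators for string graphs. Preprint, 2025.

\bibitem{Davies25} J.~Davies. String graphs are quasi-isometric to planar graphs. arXiv:2510.19602.

\bibitem{DH08} E.~D.~Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28, 2008.

\bibitem{FGT08} F.~V.~Fomin, P.~A.~Golovach, and D.~M.~Thilikos. Approximating acyclicity parameters of sparse hypergraphs. arXiv, 2008; STACS 2009.

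\bibitem{FGT11} F.~V.~Fomin, P.~A.~Golovach, and D.~M.~Thilikos. Contraction obstructions for treewidth. \emph{J. Combin. Theory Ser. B} 101, 2011.

\bibitem{Gartland23} P.~Gartland. \emph{Quasi-polynomial time techniques for independent set and beyond in hereditary graph classes}. PhD thesis, UC Santa Barbara, 2023.

\bibitem{GRS04} J.~F.~Geelen, R.~B.~Richter, and G.~Salazar. Embedding grids in surfaces. \emph{European J. Combin.} 25, 2004.

\bibitem{GM26} A.~Georgakopoulos and C.~Molinari. Quasi-isometries, contractions, and intersection graphs. arXiv:2608.10164.

\bibitem{GP25} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica} 45, 2025.

\bibitem{Hick25} R.~Hickingbotham. Graphs that are quasi-isometric to graphs with bounded treewidth. arXiv:2501.10840.

\bibitem{Korhonen23} T.~Korhonen. Grid induced minor theorem in graphs of small degree. \emph{J. Combin. Theory Ser. B} 160, 2023.

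\bibitem{Lee17} J.~R.~Lee. Separators in region intersection graphs. ITCS 2017.

\bibitem{LT79} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.

\bibitem{Liu26} C.-H.~Liu. Coarse Menger property of quasi-minor excluded graphs and length spaces. arXiv:2605.10068.

\bibitem{MT01} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{NSS25} T.~Nguyen, A.~Scott, and P.~Seymour. Coarse tree-width. arXiv:2501.09839.

\bibitem{RS86} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem{RS03} N.~Robertson and P.~D.~Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.

\end{thebibliography}

\end{document}
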